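\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fA}{\mathfrak A}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sch}{sch}
\DeclareMathOperator{\PE}{PE}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
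\begin{document}

\begin{center}
{\Large\bf Free field realizations of minimal models\\ and admissible affine vertex algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
It is proved that every $\W_N$ minimal model, unitary or not, is a vertex subalgebra of the vertex operator algebra of a positive definite even lattice. Every simple affine vertex algebra of type $A$ at an admissible level is embedded in the tensor product of such a lattice algebra with half-lattice algebras, and so are its $W$-algebras of hook type. All these simple vertex algebras are therefore subalgebras of smash products of differential algebras. On the other hand, a holomorphic vertex operator algebra has a lattice realization of this kind only if it is itself a lattice algebra. In particular the moonshine module has none.
\end{abstract}

\section{Introduction}

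A free field realization writes the vertex operators of a vertex algebra as finite sums of products of creation and annihilation operators. Li \cite{L2} gave this a Hopf algebraic form for the vertex algebra $V_L$ of a nondegenerate even lattice. He embedded $V_L$ in a smash product $B_{L,\epsilon}\sharp B_L$, in which a differential algebra supplies the creation operators and a differential bialgebra supplies the annihilation operators. Every subalgebra of $V_L$ inherits this realization, and one wants to know which simple vertex algebras occur. The unitary version of this question was raised in \cite{T}.

The classical constructions do not answer it. The Miura and Wakimoto maps (see \cite{FB}) embed the \emph{universal} Virasoro, $W$- and affine vertex algebras. At the parameters of greatest interest these algebras are not simple. Their simple quotients, the minimal models and the admissible affine vertex algebras, are obtained only as subquotients, through complexes of Fock modules such as Felder's \cite{Fel}.

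Actual embeddings are known in special cases. Integrable affine vertex algebras of type $A$ and the unitary $\W_N$ minimal models lie in tensor powers of $L_1(\fsl_N)$ (\cite{GKO}, \cite{ACL}). Bershtein, Feigin and Litvinov \cite{BFL} found the nonunitary Virasoro models $(2,5)$ and $(3,5)$ inside $L_1(\fsl_2)$. Arakawa, Creutzig and Feigin \cite{ACF} explained this by showing that Drinfeld--Sokolov reduction commutes with tensoring by integrable modules. Finally, inverse Hamiltonian reduction (\cite{Ad}, \cite{Feh}, \cite{BN}; cf.\ \cite{BMR}) embeds an affine vertex algebra in the tensor product of free fields and a $W$-algebra. This is a free field realization at those levels where the $W$-algebra already has one, for example where it is trivial.

In this paper we settle the question for all minimal models and all admissible levels in type $A$. Let $\W_N(p,d)$ be the simple principal $W$-algebra of $\fsl_N$ at level $-N+p/d$, and let $\Pi$ be the half-lattice vertex algebra. We prove that for coprime $p$ and $d$ there are embeddings
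\begin{align*}
\W_N(p,d)&\hookrightarrow V_{D_n} &&(p,d\ge N),\\
L_{-N+p/d}(\fsl_N)&\hookrightarrow \Pi^{\otimes m}\otimes V_{D_n} &&(p\ge N,\ d\ge 1)
\end{align*}
for suitable $m$ and $n$ (Theorems \ref{tminimal} and \ref{taffine}). Thus every $\W_N$ minimal model is a subalgebra of finitely many free fermions. These are embeddings of vertex algebras, and they need not respect the standard conformal structure of the target.

The proof is a Euclidean algorithm on $(p,d)$. By \cite{ACL}, $\W_N(p,p+e)$ is a commutant in $L_{-N+p/e}(\fsl_N)\otimes L_1(\fsl_N)$. If $e\ge N$, then \cite{ACF} maps it to $\W_N(p,e)\otimes L_1(\fsl_N)$. For $N=2$, iterating this step is enough. In general the iteration stops at a denominator $1<e<N$, where the principal reduction vanishes.

To continue, we let the rank vary. For $p=N+b$ we glue the admissible affine vertex algebras of $\gl_N$ and $\gl_b$ into a simple vertex superalgebra $A(N,b;d)$. For $d=1$ this is I.~Frenkel's level-rank duality \cite{Fr}. We show that reduction along a Jordan block of size $d$ turns $A(N+d,b;d)$ into $A(N,b;d)$ tensored with free fermions. This brings both ranks below $d$, and a uniqueness theorem then lets us replace $d$ by $|d-N-b|$.

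We also prove that a holomorphic vertex operator algebra which embeds in $\Pi^{\otimes m}\otimes V_L$, with $L$ positive definite, is a lattice algebra (Theorem \ref{tholo}). So rationality alone does not guarantee a realization of this kind.

Section 2 treats the reductions that we need, using automorphisms modelled on the pseudo endomorphisms of \cite{L2}. Section 3 constructs the algebras $A(N,b;d)$. Section 4 proves the embedding theorems, and Section 5 deals with holomorphic vertex operator algebras.

\section{Gauge automorphisms and hook reductions}

In this section we compare a vertex algebra with its Drinfeld--Sokolov reductions of hook type.

By a vertex algebra we mean a vertex superalgebra over $\C$, and we write $Y(v,x)=\sum v_nx^{-n-1}$. Gradings are by weights in $\frac12\Z$, with no relation imposed between weight and parity. Homomorphisms are even and preserve ${\bf 1}$, but need not preserve gradings. A homomorphism from a simple vertex algebra to a nonzero one is injective.

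For a finite-dimensional space $R$, let $\F(R)$ be the free fermion algebra generated by $R\oplus R^*$. A Lie algebra acting on $R$ gives currents in $\F(R)$. Set $\F^n=\F(\C^n)$. Its even part is $V_{D_n}$, and $\F^1$ contains the rank one Heisenberg vertex algebra $M(1)$.

Let $\cS$ be the $\beta\gamma$-system, with $\beta_0\gamma={\bf 1}$, and let $\Pi=\cS[\gamma^{-1}]$. As a vector space, $\Pi$ is the localization of $\cS$ at the operator $\gamma_{-1}$. It is a subalgebra of the vertex algebra of the hyperbolic lattice $II_{1,1}$.

\begin{rem}\label{rcom}
Write $\Com(G,V)$ for the commutant in $V$ of a subalgebra, or of a Lie algebra of currents, $G$. Suppose that $V$ is simple and is completely reducible over a simple affine subalgebra $G$. Then $\Com(G,V)$ is simple. Indeed, for $0\ne a\in\Com(G,V)$ the vectors $v_na$ span $V$, and we can project onto the isotypic component $G\otimes\Com(G,V)$.
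\end{rem}

\begin{lem}\label{lgauge}
Let $h$ be an even vector of a vertex algebra $V$, with $h_jh=\delta_{j,1}\ell{\bf 1}$ for $j\ge0$. Assume that $h_0$ is semisimple with integer eigenvalues and that $h_j$ is locally nilpotent for $j\ge1$. Then $\exp((h\otimes\log\gamma)_0)$ is a well defined automorphism of $V\otimes\Pi$.
\end{lem}

\begin{proof}
Take a $\beta\gamma$-system with generators $\delta,\varphi$, and allow power series in $\varphi$. Then $\Pi$ is the subalgebra generated by $\delta$ and $\gamma^{\pm1}=e^{\pm\varphi}$. The derivation $(h\otimes\varphi)_0$ is the sum of $h_0\varphi_{-1}$ and a locally nilpotent operator commuting with it. So it exponentiates to an automorphism. This automorphism fixes $\gamma$, sends $\delta$ to $\delta-h-\frac{\ell}{2}\partial\varphi$, and sends $v\in V$ to
\begin{equation}\label{egauge}
\exp\Big(\sum_{j\ge1}\frac{\partial^j\varphi}{j!}h_j\Big)\gamma^{h_0}v .
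\end{equation}
Hence it preserves $V\otimes\Pi$. So does its inverse, which is obtained from $-h$.
\end{proof}

If $(\gamma,\partial)$ is replaced by $(x,-d/dx)$, then (\ref{egauge}) becomes the pseudo endomorphism $E^+(-h,x)x^{h(0)}$ of \cite{L2}.

\begin{de}
A \emph{$\gl_n$-algebra of shifted level $\kappa$} is a graded vertex algebra with even weight one currents for $\gl_n$, whose level is the form
\[
(a,a')\mapsto(\kappa-n)\tr(aa')+\tr(a)\tr(a').
\]
We require that $\gl_n[t]$ act locally finitely, that $t\gl_n[t]$ act locally nilpotently, and that the matrix units $E_{ii}$ act semisimply with integer eigenvalues. A \emph{$(\gl_n\oplus\gl_b)$-algebra} has two commuting structures of this kind.
\end{de}

Let $1\le r\le n$ and $m=n-r$. Let $\fm_r$ be the span of the $E_{ij}$ with $i<j$ and $j\ge m+2$, and let $\chi(E_{ij})=\delta_{i+1,j}$. For a $\gl_n$-algebra $V$, let $(C_r(V),Q_r)$ be the BRST complex of $(\fm_r,\chi)$, and let $H_r(V)$ be its cohomology. This is the Drinfeld--Sokolov reduction for the partition $(r,1^m)$ and the even good grading given by
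\[
\eta=\mathrm{diag}(0,\dots,0,-1,\dots,-(r-1)).
\]
Thus $H_1(V)=V$, and $H_n$ is the principal reduction.

We recall some standard facts (\cite{KRW}, \cite{KW2}, \cite{AKM}, \cite[Section 3]{ACF}). The currents of $\gl_m$, corrected by ghost terms, are cocycles of shifted level $\kappa-1$. We always give $H_r(V)$ the weights, and when $V$ is conformal the conformal vector, attached to the Dynkin element $\mathrm{diag}(0^m,\frac{r-1}2,\dots,\frac{1-r}2)$. The functor $H_r$ is exact on modules satisfying the finiteness conditions above. It takes the universal affine vertex algebra to the universal $W$-algebra. The latter is freely generated by the currents of $\gl_m$, by fields of weights $1,\dots,r$, and by fields of weight $\frac{r+1}2$ spanning $\C^m\oplus(\C^m)^*$. For $\kappa\neq0$ its weight one vectors are primary.

The next result is a form of inverse reduction. For hook type $W$-algebras such maps were constructed by Fehily \cite{Feh}, and a version with coefficients at generic level is in \cite{BN}. We need arbitrary $V$ at rational level, so we give a direct proof.

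\begin{prop}\label{pinverse}
Let $V$ be a $\gl_n$-algebra, $1\le r<n$ and $m=n-r$. There is a homomorphism
\[
H_r(V)\longrightarrow H_{r+1}(V)\otimes\Pi^{\otimes m}.
\]
Moreover, all of $H_1(V),\dots,H_n(V)$ lie in cohomological degree zero, and if $V$ is simple then each of them is simple or zero.
\end{prop}

\begin{proof}
For $i\le m$, let $u^i\in C_r(V)$ be the ghost-corrected current of $E_{i,m+1}$. These are mutually commuting cocycles. We have $C_{r+1}(V)=C_r(V)\otimes\F^m$, with new ghosts $b^i,c^i$, and
\[
Q_{r+1}=Q_r+\Big(\sum u^ic^i-c^m\Big)_0 .
\]

Give $C_{r+1}(V)\otimes\cS^{\otimes m}$ the differential $Q_r-(\sum\gamma^ic^i)_0$. The factor $\F^m\otimes\cS^{\otimes m}$ has cohomology $\C$, so the total cohomology is $H_r(V)$. The derivation $-(\sum\beta^iu^i)_0$ is locally nilpotent and commutes with $Q_r$. Its exponential sends $\gamma^i$ to $\gamma^i-u^i$. It therefore changes the differential into
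\[
Q'=Q_r+\Big(\sum u^ic^i-\sum\gamma^ic^i\Big)_0 .
\]

Now enlarge $\cS^{\otimes m}$ to $\Omega=\cS^{\otimes(m-1)}\otimes\Pi$ by inverting $\gamma^m$. Since $\gamma^m_{-1}$ commutes with $Q'$, this localizes the cohomology at $\gamma^m_{-1}$.

Let $\tilde E_{ij}$, for $i,j\le m$, be the ghost-corrected currents in $C_{r+1}(V)$. They are $Q_r$-cocycles, and their nonnegative modes annihilate $\sum u^ic^i$. Consider
\[
\theta_1=\exp\Big(\sum_{i<m}\tilde E_{mi}\otimes\gamma^i/\gamma^m\Big)_0,
\qquad
\theta_2=\exp\big(\tilde E_{mm}\otimes\log\gamma^m\big)_0 .
\]
The first derivation is locally nilpotent on $C_{r+1}(V)$ and on the generators of $\Omega$. The second is covered by Lemma \ref{lgauge}. So $\theta_1,\theta_2$ are automorphisms of $C_{r+1}(V)\otimes\Omega$. They commute with $Q_r$, and they fix $\sum u^ic^i$ and every $\gamma^i$. Furthermore
\[
\theta_1\Big(\sum\gamma^ic^i\Big)=\gamma^mc^m,\qquad \theta_2(\gamma^mc^m)=c^m .
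\]
Thus $\theta_2\theta_1$ changes $Q'$ into $Q_{r+1}\otimes1$.

We obtain a homomorphism $\iota:H_r(V)\to H_{r+1}(V)\otimes\Omega$, and $\Omega\subset\Pi^{\otimes m}$. Every vector of $H_{r+1}(V)\otimes\Omega$ is carried into the image of $\iota$ by a power of the invertible operator $\gamma^m_{-1}$. The assertion on degrees follows by induction on $r$. If $I$ is a nonzero ideal of $H_{r+1}(V)$, then $\iota^{-1}(I\otimes\Omega)$ is a nonzero ideal of $H_r(V)$. This gives the last assertion, again by induction.
\end{proof}

We also need an equivariant variant of the main theorem of \cite{ACF}. The idea of splitting a filtration by a current is taken from there.

\begin{prop}\label{purod}
Let $V$ be a $(\gl_n\oplus\gl_b)$-algebra such that $H_r(V)$ has finite-dimensional weight spaces and weights bounded below. Let $R$ be a finite-dimensional representation of $GL_n\times GL_b$, and set $\fk=\fsl_{n-r}\oplus\fsl_b$. Assume that the shifted levels of $\fk$ on $H_r(V)\otimes\F(R)$ are positive. Then there is a homomorphism
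\[
H_r(V\otimes\F(R))\longrightarrow H_r(V)\otimes\F(R)
\]
taking the currents of $\fk$ to the diagonal currents of $\fk$.
\end{prop}

\begin{proof}
Let $a\in\F(R)$ be the current of $\eta$. Filter $C=C_r(V\otimes\F(R))$ by the subcomplexes $C^{\ge j}$ on which $a_0$ has eigenvalues at least $j$. The associated graded complex has cohomology $H_r(V)\otimes\F(R)$, which lies in degree zero. Hence $H^{-1}(C/C^{\ge j})=0$, and the spaces $H^0(C^{\ge j})$ form a filtration of $H^0(C)$.

Let $Z$ be the quotient of $H^0(C)$ by the ideal $\bigcap_jH^0(C^{\ge j})$. Then $\mathrm{gr}\,Z$ is a subalgebra of $H_r(V)\otimes\F(R)$. The latter has finite-dimensional weight spaces and weights bounded below. So the same holds for $Z$, and the filtration of each weight space of $Z$ is finite.

By \cite[Section 4]{ACF} there is a cocycle of weight one in $a+C^{\ge1}$. It is constructed there for the traceless part of $\eta$ and for $V^k(\fsl_n)\otimes L_\ell(\fsl_n)$, which maps to $V\otimes\F(R)$. The current of the scalar part of $\eta$ is already a cocycle. Thus $a\in\mathrm{gr}_0Z$.

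The vector $a$ is annihilated by $\fk[t]$, because $\fk$ is semisimple and commutes with $\eta$. At positive shifted level, taking $\fk[t]$-invariants is exact, since it amounts to taking the generalized kernel of the Sugawara operator $L(0)$ (see \cite[Section 2]{ACL}). So $a$ lifts to a $\fk[t]$-invariant vector $\hat a\in Z^{\ge0}$ of weight one.

The derivation $\hat a_0$ preserves weights and acts on $\mathrm{gr}_jZ$ as $j$. Its eigenspaces therefore split the filtration and give an isomorphism of vertex algebras $Z\cong\mathrm{gr}\,Z$. The currents of $\fk$ lie in $\ker\hat a_0$, so they go to their classes in $\mathrm{gr}_0Z$. These are the diagonal currents.
\end{proof}

\section{Vertex algebras $A(N,b;d)$}

In this section we glue two admissible affine vertex algebras, prove a uniqueness theorem for the result, and compute its reduction.

Fix integers $N,b\ge0$ and $d\ge1$ such that $p=N+b$ is positive and coprime to $d$. Set $\kappa=p/d$, $\xi=e^{\pi i/\kappa}$ and $\zeta=\xi^2$, so that $\zeta$ has order $p$. Let
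\[
\Lambda_{N,b}=\{\lambda\in\Z^N\mid\lambda_1\ge\dots\ge\lambda_N\ge\lambda_1-b\},
\qquad |\lambda|=\sum\lambda_i ,
\]
and let $\varepsilon_1,\dots,\varepsilon_N$ be the standard basis of $\Z^N$.

Let $G_N^\kappa=L_{\kappa-N}(\fsl_N)\otimes M(1)$ be the simple affine vertex algebra of $\gl_N$ of shifted level $\kappa$. For $\lambda\in\Lambda_{N,b}$, let $G_N^\kappa(\lambda)$ be its irreducible module of highest weight $\lambda$. For $N\le d$ set
\[
W_N^\kappa=H_N(G_N^\kappa)=\W_N(p,d)\otimes M(1),\qquad W_N^\kappa(\lambda)=H_N(G_N^\kappa(\lambda)).
\]
By convention $G_0^\kappa=W_0^\kappa=\C$, and $H_0$ is the identity.

\begin{rem}\label{rfacts}
We use the following known results, with Fock modules for $M(1)$ adjoined.

(a) Every $G_N^\kappa$-module with finite-dimensional weight spaces and weights bounded below, on which the $E_{ii}$ are semisimple with integer eigenvalues, is a direct sum of modules $G_N^\kappa(\lambda)$ \cite{A2}.

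(b) Let $N,b\ge1$. Let $U_N$ be $G_N^\kappa$, or $W_N^\kappa$ with $N<d$. The modules $U_N(\lambda)$ are irreducible and pairwise nonisomorphic. Their finite direct sums form a ribbon category $\cC_N$ with twist $e^{2\pi iL(0)}$. For $E=U_N(\varepsilon_1)$ we have
\[
E\boxtimes U_N(\lambda)=\bigoplus_{i:\ \lambda+\varepsilon_i\in\Lambda_{N,b}}U_N(\lambda+\varepsilon_i)
\]
(\cite{A1}, \cite{CHY}, \cite{C}). The lowest weight of $G_N^\kappa(\lambda)$ is $(\lambda,\lambda+2\rho)/2\kappa$, and that of $W_N^\kappa(\lambda)$ is smaller by $(\lambda,\rho)$. So the double braiding acts on the $i$-th summand as $\zeta^{\lambda_i-i+1}$. We call $\lambda_i-i+1\bmod p$ the \emph{residue} of the step $\lambda\to\lambda+\varepsilon_i$. Distinct steps with the same source, or with the same target, have distinct residues.

(c) By \cite[Main Theorems 1 and 3]{ACL},
\begin{equation}\label{egko}
G_N^\kappa(\mu)\otimes\F(\C^N)=\bigoplus_{\lambda\in\Lambda_{N,b+d}}G_N^{\kappa+1}(\lambda)\otimes K(\lambda,\mu),
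\end{equation}
where the $K(\lambda,\mu)$ are irreducible modules for the commutant $K(0,0)\cong\W_N(p,p+d)\otimes M(1)$. There are two identifications of this commutant, related by Feigin--Frenkel duality, under which
\begin{equation}\label{egko2}
K(0,\mu)\cong W_N^{p/(p+d)}(\mu),\qquad K(\lambda,0)\cong W_N^{(p+d)/p}(\lambda),
\end{equation}
respectively. The Heisenberg charges agree, since their squared lengths are $\frac{|\mu|^2}{N}(1+\frac1\kappa)$ and $\frac{|\lambda|^2}{N}(1-\frac1{\kappa+1})$.
\end{rem}

\begin{lem}\label{lbraid}
Let $N,b\ge1$. All morphisms in $\cC_N$ between tensor words in $E$ and $E^*$ are linear combinations of tangles. For every word $w$, the algebra $\End(w)$ is spanned by the braids from $w$ to $w$.
\end{lem}

\begin{proof}
First let $w=E^{\boxtimes n}$. The multiplicity space of $U_N(\nu)$ in $w$ has a basis indexed by the paths from $0$ to $\nu$ in $\Lambda_{N,b}$. Let $\sigma_k$ be the braid generators, and let $y_k$ be the double braiding of the $k$-th factor with the preceding ones. Then $y_k$ acts on a path by $\zeta$ raised to the residue of its $k$-th step. So the projection onto any path is a polynomial in the $y_k$.

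Suppose that two paths differ only at their $k$-th vertex, which is $\lambda+\varepsilon_i$ or $\lambda+\varepsilon_j$ with $i<j$. Since both vertices lie in $\Lambda_{N,b}$, the number $s=\lambda_i-\lambda_j+j-i$ satisfies $2\le s\le p-2$. The operator $\sigma_k$ preserves the span of the two paths. If it were triangular there, the relation $y_{k+1}=\sigma_ky_k\sigma_k$ would make $\zeta^{\pm s}$ eigenvalues of $\sigma_k^2$. But the only possible eigenvalues of $\sigma_k^2$ are $\zeta^{\pm1}$. So both off-diagonal entries of $\sigma_k$ are nonzero.

Any two paths ending at $\nu$ are joined by a chain of such exchanges. This follows by induction on $n$: if their last steps start at distinct points $\nu-\varepsilon_i$ and $\nu-\varepsilon_j$, then $\nu-\varepsilon_i-\varepsilon_j$ lies in $\Lambda_{N,b}$ and is the end of a path. Hence braids span $\End(E^{\boxtimes n})$.

Morphisms between words preserve the Heisenberg charge. So every nonzero morphism space is identified with some $\End(E^{\boxtimes n})$ by braiding and duality. This proves the first assertion.

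The braiding of $E$ with itself satisfies a quadratic equation. By the usual skein argument (see \cite{Br}), the span of the tangles in $\End(w)$ is then generated by braids and by the projection $E\boxtimes E^*\to U_N\to E\boxtimes E^*$. The only other possible summand of $E\boxtimes E^*$ is $U_N(\varepsilon_1-\varepsilon_N)$. The double braiding is $1$ on that summand and $\zeta^{-N}\ne1$ on $U_N$. So the projection is itself a combination of braids.
\end{proof}

\begin{de}
Let $N,b\ge1$. Let $U=U_N\otimes U_b$ be $G_N^\kappa\otimes G_b^\kappa$, or $W_N^\kappa\otimes W_b^\kappa$ with $N,b<d$. A \emph{bifundamental extension} of $U$ is a simple graded vertex algebra $A$, containing $U$ as a graded subalgebra, such that
\[
A=\bigoplus_{\lambda\in\Lambda_{N,b}}U_N(\lambda)\otimes U_b(\lambda')
\]
as a $U$-module, for some map $\lambda\mapsto\lambda'$ from $\Lambda_{N,b}$ to $\Lambda_{b,N}$. We require that $\varepsilon_1'=\varepsilon_1$ and that the corresponding summand be odd.
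\end{de}

The translation operator of $A$ is $L_U(-1)$, because their difference is a $U$-endomorphism of degree one. So $A$ is a commutative algebra in the direct limit completion of $\cC_N\boxtimes\cC_b\boxtimes\mathrm{sVec}$. Conversely, such algebras with weights in $\frac12\Z$ are vertex algebra extensions of $U$ (\cite{CKM1}, \cite{CMY}).

\begin{prop}\label{punique}
Any two bifundamental extensions of $U$ are isomorphic over $U$. The map $\lambda\mapsto\lambda'$ is a bijection which depends only on $N$ and $b$.
\end{prop}

\begin{proof}
Let $T$ be the odd object $U_N(\varepsilon_1)\otimes U_b(\varepsilon_1)$. Let $\fA$ be the quotient of the tensor algebra on $T\oplus T^*$ in which the generators commute and the coevaluation $U\to T\boxtimes T^*$ equals the unit.

Let $A$ be a bifundamental extension. By simplicity, the product of $T$ with some summand of $A$ has a nonzero component in $U$. That summand must be $T^*$. After rescaling it we obtain a homomorphism $\fA\to A$. In particular $\fA\ne0$. We show that this homomorphism is bijective.

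A word in $T,T^*$ decomposes as $\bigoplus_{\lambda,\mu}S_\lambda\otimes S'_\mu\otimes U_N(\lambda)\otimes U_b(\mu)$. By Lemma \ref{lbraid}, the nonzero $S_\lambda$ are pairwise nonisomorphic irreducible representations of the braid group of the word, and so are the nonzero $S'_\mu$. The image of the word in $\fA$ is a quotient of the coinvariants. Each charge component of $\fA$ is an increasing union of such images. Schur's lemma now gives:

\smallskip
$(*)$ $\fA$ has at most one simple summand with a given first factor, and at most one with a given second factor.
\smallskip

Insert a coevaluation of $\cC_b$ and multiply. This gives a morphism
\[
(E^*\boxtimes E)\otimes U_b\longrightarrow T^*\boxtimes T\longrightarrow\fA .
\]
By $(*)$ it lands in $U$. It is therefore a multiple of the evaluation of $E$, and the multiple is nonzero by the defining relation of $\fA$.

Let $M=U_N(\lambda)\otimes U_b(\mu)$ be a summand of $\fA$, and let $U_N(\nu)$ be a summand of $E\boxtimes U_N(\lambda)$. We claim that $T\cdot M$ has a summand with first factor $U_N(\nu)$. Consider
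\[
\big(E^*\boxtimes E\boxtimes U_N(\lambda)\big)\otimes U_b(\mu)\longrightarrow T^*\boxtimes T\boxtimes M\longrightarrow\fA .
\]
Multiplying $T^*$ and $T$ first, we see that this is a nonzero multiple of $\mathrm{ev}\boxtimes\mathrm{id}$. By adjunction it is nonzero on $(E^*\boxtimes U_N(\nu))\otimes U_b(\mu)$. Multiplying $T$ and $M$ first, we obtain the claim. The same argument applies with $T^*,E^*$ in place of $T,E$.

The set $\Lambda_{N,b}$ is connected by the steps $\pm\varepsilon_i$. So every nonzero ideal of $\fA$ has a summand with any prescribed first factor. By $(*)$, $\fA$ is simple and has exactly one summand for each $\lambda$. Hence $\fA\cong A$.

Finally, the claim shows that $(\lambda+\varepsilon_i)'=\lambda'+\varepsilon_j$ for some $j$. Commutativity forces the residues of these two steps to have sum zero. Together with $0'=0$, this determines the map $\lambda\mapsto\lambda'$ without reference to $d$. It is bijective because the construction of $\fA$ is symmetric in the two factors.
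\end{proof}

Let $\sch$ denote the supertrace of $q^{L(0)}$ times a torus element of $GL_N\times GL_b$ with eigenvalues $x_i$ and $y_j$. Put $x=\sum x_i$ and $\bar x=\sum x_i^{-1}$, and define $y,\bar y$ similarly. Let $\PE$ be the plethystic exponential, which takes sums to products and a monomial $z$ to $(1-z)^{-1}$.

\begin{prop}\label{pexist}
For $N,b\ge1$, the algebra $G_N^\kappa\otimes G_b^\kappa$ has a bifundamental extension $A(N,b;d)$. If $Nb=0$, set $A(N,b;d)=G_N^\kappa\otimes G_b^\kappa$. In all cases $A(N,b;1)\cong\F^{Nb}\otimes M(1)$, and
\begin{equation}\label{echar}
\sch A(N,b;d)=\PE\left[\frac{q(x\bar x+y\bar y)}{1-q}
-\frac{q^d(x\bar x+y\bar y-1)+q^{d/2}(xy+\bar x\bar y)}{1-q^d}\right].
\end{equation}
\end{prop}

\begin{proof}
Let $N,b\ge1$. The intertwining operators for $E\boxtimes E$ restrict on top levels to the symmetric and antisymmetric projections. So the braiding $\sigma$ of $E$ has eigenvalues among $\xi$ and $-\xi^{-1}$. The twist of $E$ is $\xi^N$. Hence there is a ribbon functor to $\cC_N$ from the oriented skein category with relations $\sigma-\sigma^{-1}=\xi-\xi^{-1}$ and twist $\xi^N$. It is full by Lemma \ref{lbraid}. Since $\cC_N$ is semisimple, the kernel consists exactly of the negligible morphisms. So $\cC_N$ is the additive and idempotent completion of the quotient.

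In $\cC_b$, give $G_b^\kappa(\mu)$ the parity $|\mu|$, reverse the braiding, and use the twist $(-1)^{d|\mu|}e^{-2\pi iL(0)}$. The object $G_b^\kappa(\varepsilon_1)^*$ now has braiding eigenvalues among $-\xi^{-1}$ and $\xi$, and twist $(-1)^d\xi^{-b}=\xi^N$. So this category has the same skein description as $\cC_N$. Let $\Phi$ be the resulting braid-reversing equivalence. The canonical algebra $\bigoplus_\lambda G_N^\kappa(\lambda)\otimes\Phi(G_N^\kappa(\lambda))^*$ is commutative and simple \cite{CKM2}. It is a bifundamental extension.

For $d=1$, level-rank duality \cite{Fr} says that $\F(\C^N\otimes\C^b)\otimes M(1)$ is a bifundamental extension. Here the current of $(a,a')\in\gl_N\oplus\gl_b$ is the fermionic current plus $(\tr a-\tr a')$ times the normalized generator of $M(1)$. This identifies $A(N,b;1)$ and proves (\ref{echar}) for $d=1$. The case $Nb=0$, $d=1$ is clear.

For general $d$, the Kac--Wakimoto formula \cite{KW1} reads
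\begin{equation}\label{ekw}
\ch G_N^\kappa(\lambda)=\PE\Big[\frac{qx\bar x}{1-q}\Big]\sum_{\nu}\chi_\nu\,q^{d(\nu,\nu+2\rho)/2p}.
\end{equation}
Here $\nu-\lambda$ runs over $p$ times the root lattice, and $\chi_\nu$ is given by Weyl's character formula. The sum is obtained from the one for $d=1$ by $q\mapsto q^d$. Since $\lambda\mapsto\lambda'$ does not depend on $d$, we obtain (\ref{echar}).
\end{proof}

The equivalence $\Phi$ is an admissible level form of the categorical level-rank duality of \cite{OS}. The underlying categories for $\fsl_N$ are identified with quantum group categories in \cite{CGY} and \cite{LW}.

By Proposition \ref{punique}, $A(N,b;d)\cong A(b,N;d)$. The following is the main property of these algebras:

\begin{thm}\label{tcolumn}
There is a graded isomorphism of $(\gl_N\oplus\gl_b)$-algebras
\[
H_d\big(A(N+d,b;d)\big)\cong A(N,b;d)\otimes\F(\C^b),
\]
where the reduction is taken with respect to $\gl_{N+d}$.
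\end{thm}

\begin{proof}
Call the left side $Z$, and put $[d]=q^{(1-d)/2}(1-q^d)/(1-q)$. By the Euler--Poincar\'e formula \cite{KRW}, reduction changes (\ref{ekw}) for $\gl_{N+d}$ in two ways. In the sum, $x$ is replaced by $x+[d]$. The prefactor is replaced by the character of the universal $W$-algebra,
\[
\PE\left[\frac{qx\bar x+q^{(d+1)/2}(x+\bar x)+q+\dots+q^d}{1-q}\right].
\]
The sums involved converge absolutely for $|q|<1$ and all nonzero $x_i,y_j$. So we may make the substitution in the second term of (\ref{echar}). We have
\[
\frac{q^d\big([d](x+\bar x)+[d]^2\big)}{1-q^d}=\frac{q^{(d+1)/2}(x+\bar x)+q+\dots+q^d}{1-q},
\qquad
\frac{q^{d/2}[d]}{1-q^d}=\frac{q^{1/2}}{1-q}.
\]
Therefore
\begin{equation}\label{eZ}
\sch Z=\sch A(N,b;d)\cdot\sch\F(\C^b).
\end{equation}
Parity is determined by the degree in the $y_j$, so the characters agree as well. In particular $Z$ has nonnegative weights and $Z_0=\C{\bf 1}$. By Proposition \ref{pinverse}, $Z$ is simple.

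Decompose $Z$ according to $\lambda\in\Lambda_{N+d,b}$. The operator $L(1)$ preserves the summands. The summand for $\lambda=0$ contains $Z_0$, and its weight one vectors are primary. Thus $L(1)Z_1=0$, and $Z$ has a nondegenerate invariant bilinear form \cite{L1}.

By (\ref{eZ}), the $\gl_N$-invariants in $Z_{1/2}$ are odd and form the representation $\C^b\oplus(\C^b)^*$. The pairing $u_0v$ on them is nondegenerate, so they generate a copy of $\F(\C^b)$. Free fermions split off as a tensor factor. So $Z=Z'\otimes\F(\C^b)$, with $Z'$ simple.

Subtract the fermionic currents from the currents of $\gl_N\oplus\gl_b$. The results lie in $Z'$. Both shifted levels are $\kappa$, since both were $\kappa+1$ in $A(N+d,b;d)$. By (\ref{eZ}), $Z'$ has the same irreducible subquotients over these currents as $A(N,b;d)$, with the same multiplicities.

For $N\ge2$, the maximal ideal of the universal affine vertex algebra of $\gl_N$ is generated by a singular vector of weight $(b+1)(\varepsilon_1-\varepsilon_N)$ \cite{KW1}. This weight is not in $\Lambda_{N,b}$, so the singular vector vanishes in $Z'$. The same holds for $\gl_b$. Hence the currents generate $G_N^\kappa\otimes G_b^\kappa$. By Remark \ref{rfacts}(a), $Z'\cong A(N,b;d)$ as modules. If $Nb=0$ we are done. Otherwise apply Proposition \ref{punique}.
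\end{proof}

For $b=0$, Theorem \ref{tcolumn} is a collapsing isomorphism of \cite{AEM}. Related coincidences between commutants in hook type $W$-algebras and principal $W$-algebras are studied in \cite{CL} and \cite{CFLN}.

\section{Realizing minimal models and admissible affine vertex algebras}

In this section we carry out the Euclidean algorithm and deduce the embedding theorems.

Call a vertex algebra \emph{fermionic} if it has a homomorphism to $\F^n$ for some $n$. For $0\le N,b<d$, with $N+b$ positive and coprime to $d$, let
\[
P(N,b;d)=H_NH_b\big(A(N,b;d)\big)
\]
be the principal reduction with respect to both factors. By Proposition \ref{pinverse} it is simple. It equals $W_N^\kappa\otimes W_b^\kappa$ if $Nb=0$. Otherwise it is the bifundamental extension of $W_N^\kappa\otimes W_b^\kappa$.

\begin{lem}\label{ldescent}
Let $e\ge1$. If $e>1$, assume that all the algebras $P(\,\cdot\,,\cdot\,;e)$ are fermionic. Then
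\begin{equation}\label{ecom}
\Com\big(\fsl_N\oplus\fsl_b,\ A(N,b;e)\otimes\F(R)\big)
\end{equation}
is fermionic whenever $A(N,b;e)$ is defined and $R$ is a finite-dimensional representation of $GL_N\times GL_b$.
\end{lem}

\begin{proof}
For $e=1$ this follows from Proposition \ref{pexist}. Let $e>1$.

Suppose that $N\ge e$. The vectors of (\ref{ecom}) are cocycles in the complex $C_e(A(N,b;e)\otimes\F(R))$, and they commute with the currents of $\fsl_{N-e}\oplus\fsl_b$. Proposition \ref{purod} and Theorem \ref{tcolumn} therefore give a homomorphism from (\ref{ecom}) to
\[
\Com\big(\fsl_{N-e}\oplus\fsl_b,\ A(N-e,b;e)\otimes\F(\C^b\oplus R)\big).
\]
Here $N-e+b$ is positive, because it is coprime to $e$. We lower $b$ in the same way. So we may assume that $N,b<e$.

Now apply Proposition \ref{purod} to the two principal reductions in turn. This maps (\ref{ecom}) to $P(N,b;e)\otimes\F(R)$, which is fermionic.
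\end{proof}

\begin{prop}\label{peuclid}
Every $P(N,b;d)$ is fermionic.
\end{prop}

\begin{proof}
We use induction on $d\ge2$. Put $p=N+b$ and $e=|d-p|$. Then $1\le e<d$, and $e$ is coprime to both $p$ and $d$. By induction the conclusion of Lemma \ref{ldescent} holds for $e$. So it suffices to map $P(N,b;d)$ to a commutant of the form (\ref{ecom}), for some pair of ranks.

\emph{Case 1: $d=p+e$.} Consider
\[
\Com\big(\gl_N\oplus\gl_b,\ A(N,b;e)\otimes\F(\C^N\oplus\C^b)\big).
\]
It is simple by Remark \ref{rcom}. By (\ref{egko}) and (\ref{egko2}), it equals $W_N^{p/d}\otimes W_b^{p/d}$ if $Nb=0$. Otherwise it equals
\[
\bigoplus_{\lambda\in\Lambda_{N,b}}W_N^{p/d}(\lambda)\otimes W_b^{p/d}(\lambda').
\]
The summand for $\varepsilon_1$ is odd, because it lies in the odd part of each of $A(N,b;e)$, $\F(\C^N)$ and $\F(\C^b)$. By Proposition \ref{punique} this commutant is $P(N,b;d)$. It is contained in (\ref{ecom}) for $R=\C^N\oplus\C^b$.

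\emph{Case 2: $p=d+e$.} Put
\[
\bar N=N-e=d-b,\qquad \bar b=b-e=d-N .
\]
Both numbers are positive. Let $Z=H_e\big(G_N^{d/e}\otimes\F(\C^N)\big)$. By (\ref{egko}) and (\ref{egko2}),
\begin{equation}\label{eZ2}
Z=\bigoplus_{\lambda\in\Lambda_{N,b}}W_N^{p/d}(\lambda)\otimes H_e\big(G_N^{p/e}(\lambda)\big),
\end{equation}
and the summand for $\lambda$ has parity $|\lambda|$. On the other hand, Theorem \ref{tcolumn} gives
\begin{equation}\label{ehook}
\bigoplus_{\lambda\in\Lambda_{N,b}}H_e\big(G_N^{p/e}(\lambda)\big)\otimes G_b^{p/e}(\lambda')
\cong A(\bar N,b;e)\otimes\F(\C^b).
\end{equation}
In particular each $H_e(G_N^{p/e}(\lambda))$ is completely reducible over $G_{\bar N}^{d/e}$. The $\gl_{\bar N}[t]$-invariants of the right side of (\ref{ehook}) are
\[
G_b^{d/e}\otimes\F(\C^b)=\bigoplus_{\nu\in\Lambda_{b,N}}W_b^{p/d}(\nu)\otimes G_b^{p/e}(\nu).
\]
Compare multiplicity spaces over $G_b^{p/e}$. The $\gl_{\bar N}[t]$-invariants of $H_e(G_N^{p/e})$ form the vertex algebra $W_b^{p/d}$, and those of $H_e(G_N^{p/e}(\lambda))$ form its module $W_b^{p/d}(\lambda')$. Now (\ref{eZ2}) yields
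\[
\Com(\gl_{\bar N},Z)=\bigoplus_{\lambda\in\Lambda_{N,b}}W_N^{p/d}(\lambda)\otimes W_b^{p/d}(\lambda').
\]
This algebra is simple by Proposition \ref{pinverse} and Remark \ref{rcom}. So it is $P(N,b;d)$, by Proposition \ref{punique}.

Since $N+\bar b=d$, the algebra $G_N^{d/e}$ lies in $A(N,\bar b;e)$, where it commutes with $\gl_{\bar b}$. Proposition \ref{purod} and Theorem \ref{tcolumn} give homomorphisms
\[
Z\longrightarrow H_e(G_N^{d/e})\otimes\F(\C^N)\longrightarrow A(\bar N,\bar b;e)\otimes\F(\C^{\bar b}\oplus\C^N).
\]
The composite respects the currents of $\fsl_{\bar N}$, and its image commutes with $\fsl_{\bar b}$. So it maps $P(N,b;d)$ into the commutant of $\fsl_{\bar N}\oplus\fsl_{\bar b}$, as required.
\end{proof}

We can now prove the main results.

\begin{thm}\label{tminimal}
Let $N\ge2$, and let $p,d\ge N$ be coprime. Then the minimal model $\W_N(p,d)$ is isomorphic to a vertex subalgebra of $V_{D_n}\subset\F^n$ for some $n$.
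\end{thm}

\begin{proof}
Feigin--Frenkel duality gives $\W_N(p,d)\cong\W_N(d,p)$, so we may assume that $p<d$. Then $N$ and $p-N$ are less than $d$, and $\W_N(p,d)\subset P(N,p-N;d)$. Proposition \ref{peuclid} gives a homomorphism $\W_N(p,d)\to\F^n$. Since $\W_N(p,d)$ is simple and even, this is an embedding into the even part.
\end{proof}

\begin{example}
Take $\W_3(5,7)\subset P(3,2;7)$. Here $e=2$, and the principal reduction of $L_{-1/2}(\fsl_3)$ vanishes. Case 1 embeds $P(3,2;7)$ in $A(3,2;2)\otimes\F^5$. Lemma \ref{ldescent} moves it to $A(1,2;2)\otimes\F^7$, and then to $A(1,0;2)\otimes\F^8=M(1)\otimes\F^8$. Thus $\W_3(5,7)$ embeds in $V_{D_9}$.
\end{example}

\begin{thm}\label{taffine}
Let $k=-N+p/d$ be an admissible level for $\fsl_N$, that is, $p\ge N$, $d\ge1$ and $\gcd(p,d)=1$. Then $L_k(\fsl_N)$ embeds in $\Pi^{\otimes m}\otimes V_{D_n}$ for some $m,n$. The same holds for the simple $W$-algebra of $\fsl_N$ at level $k$ attached to $(r,1^{N-r})$, for every $r\le\min(N,d)$.
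\end{thm}

\begin{proof}
For $d=1$ we have $r=1$, and Proposition \ref{pexist} applies. Let $d>1$.

We first show that every $A(N,b;d)$ maps to some $\Pi^{\otimes m}\otimes\F^n$. If $N\ge d$, repeated use of Proposition \ref{pinverse}, followed by Theorem \ref{tcolumn}, maps it to $A(N-d,b;d)\otimes\F^b$ tensored with copies of $\Pi$. We lower $b$ in the same way. If $N,b<d$, Proposition \ref{pinverse} maps it to $P(N,b;d)$ tensored with copies of $\Pi$, and Proposition \ref{peuclid} applies.

Now let $b=p-N$ and $\kappa=p/d$. If $N\ge d$, then $H_r(G_N^\kappa)$ maps to $H_r(A(N,b;d))$, and hence to $A(N-d,b;d)\otimes\F^b$ tensored with copies of $\Pi$. If $N<d$, it maps to $W_N^\kappa$ tensored with copies of $\Pi$, and Theorem \ref{tminimal} applies. In both cases we obtain a homomorphism
\[
H_r(G_N^\kappa)=H_r(L_k(\fsl_N))\otimes M(1)\longrightarrow\Pi^{\otimes m}\otimes\F^n .
\]
So $H_r(L_k(\fsl_N))$ is nonzero, and it is simple by Proposition \ref{pinverse}. It is a quotient of the universal $W$-algebra, so it is the simple $W$-algebra. Being even, it embeds in $\Pi^{\otimes m}\otimes V_{D_n}$. The case $r=1$ is $L_k(\fsl_N)$.
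\end{proof}

Together with the embedding $V_L\subset B_{L,\epsilon}\sharp B_L$ of \cite[Section 5]{L2}, this gives:

\begin{coro}
Each vertex algebra in Theorems \ref{tminimal} and \ref{taffine} is a subalgebra of a smash product $B_{L,\epsilon}\sharp B_L$ with $L=II_{1,1}^{\oplus m}\oplus D_n$. For the minimal models one can take $m=0$.
\end{coro}

\section{Holomorphic vertex operator algebras}

In this section we show that the preceding theorems do not extend to all rational vertex operator algebras.

Call a vertex operator algebra $V$ \emph{holomorphic} if it is simple, of CFT type, rational and $C_2$-cofinite, and if $V$ is its only irreducible module. Every weak $V$-module is then a direct sum of copies of $V$ \cite{ABD}. Consequently $M=V\otimes\Com(V,M)$ for every vertex algebra $M$ containing $V$.

\begin{thm}\label{tholo}
Let $V$ be a holomorphic vertex operator algebra, and let $L$ be a positive definite even lattice. If $V$ embeds as a vertex algebra in $\Pi^{\otimes m}\otimes V_L$, then $V\cong V_K$ as graded vertex algebras for some sublattice $K$ of $L$.
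\end{thm}

\begin{proof}
Let $M=\Pi^{\otimes m}\otimes V_L$. Give $V_L$ its usual weights, and give $\beta^i$ and $\gamma^i-1$ weight $\frac12$. Expansion in powers of the $\gamma^i-1$ defines a separated decreasing filtration $M^{\ge a}$ by weight. Its associated graded algebra is $\bar M=\cS^{\otimes m}\otimes V_L$. We first show that $V_n\subset M^{\ge n}$ for all $n$.

Let $\phi:M\to M/M^{\ge1/2}=\C$ be the projection. It vanishes on $C_2(M)$ and satisfies $\phi(u_{-1}w)=\phi(u)\phi(w)$. So it induces a character of the finite-dimensional graded algebra $V/C_2(V)$. It follows that $\phi|_V$ is the projection onto $V_0$.

Let $v\in V_n$ be a nonzero quasi-primary vector, with $n>0$. The invariant form on $V$ shows that $\phi(v_ju)=0$ for $u\in V$ and $j<2n-1$. Since $M=V\otimes\Com(V,M)$ and $\phi$ is multiplicative, we get
\begin{equation}\label{edecay}
\phi(v_jw)=0\qquad\text{for all }w\in M\text{ and }j<2n-1 .
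\end{equation}

Let $\bar v\in\bar M_a$ be the leading term of $v$. Then $a>0$, because $\phi(v)=0$. Write $\bar v=\sum L(-1)^iu^{(i)}$ with $u^{(i)}$ quasi-primary of positive weight. Choose a quasi-primary $\bar w$, of weight $a'\le a$, which pairs nontrivially with some $u^{(i)}$ under the invariant form of $\bar M$. Then $\bar v_{a+a'-1}\bar w$ is a nonzero multiple of ${\bf 1}$. Applying (\ref{edecay}) to a lift of $\bar w$ gives $a+a'\ge2n$, and hence $a\ge n$. Since $V$ is spanned by derivatives of quasi-primary vectors, $V_n\subset M^{\ge n}$ for all $n$.

The maps $V_n\to\bar M_n$ now form a graded homomorphism, which is injective by simplicity. So $\bar M=V\otimes\Com(V,\bar M)$ as graded algebras. As $V_{1/2}=0$, the space $\bar M_{1/2}$ lies in the second factor. Thus $V$ commutes with $\cS^{\otimes m}$, and it is a graded subalgebra of $V_L$.

Write $V_L=V\otimes V'$. The Cartan subalgebra $\fh=\C\otimes L$ of $(V_L)_1=V_1\oplus V'_1$ splits as an orthogonal sum $\fh_1\oplus\fh_2$, with $\fh_1\subset V_1$ and $\fh_2\subset V_1'$. Since $\Com(\fh,V_L)=\C{\bf 1}$, we have $\Com(\fh_2,V')=\C{\bf 1}$. Therefore
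\[
V=\Com(\fh_2,V_L)=M_{\fh_1}(1)\otimes\C_\epsilon[K],\qquad K=L\cap\fh_1 .
\]
Finally $K$ spans $\fh_1$, since otherwise $V$ would have a Heisenberg tensor factor and would not be $C_2$-cofinite.
\end{proof}

The moonshine module is holomorphic and has no vectors of weight one (\cite{FLM}, \cite{D}). We therefore have:

\begin{coro}
The moonshine module does not embed in any finite tensor product of Heisenberg algebras, free fermions, $\beta\gamma$-systems, half-lattice algebras and vertex algebras of positive definite even lattices.
\end{coro}

\begin{proof}
Each Heisenberg factor embeds in free fermions, and $\cS\subset\Pi$. So the even part of such a tensor product embeds in some $\Pi^{\otimes m}\otimes V_L$ with $L$ even and positive definite. Now apply Theorem \ref{tholo}.
\end{proof}

\begin{rem}
The proof of Theorem \ref{tholo} uses a character of $M/C_2(M)$. There is none when $M=V_L$ and $L$ has a vector of negative norm, and we do not know whether the moonshine module embeds in such an algebra. Theorems \ref{tminimal} and \ref{taffine} rest on level-rank duality, and we leave open their analogues outside type $A$.
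\end{rem}

\end{document}
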